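\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Op}{\mathfrak{Op}}
\newcommand{\E}{\mathfrak{E}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title{Eigenfunction decay for magnetic pseudodifferential operators with unbounded fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the decay theorems of Iftimie and Purice to magnetic fields of unrestricted growth. The eigenfunctions of discrete eigenvalues decay exponentially in a metric determined by the field and by the order $m$ of the symbol. This metric is Euclidean for every smooth field if $m<1$, if $m=1$ and the symbol is even, or if $m<2$ and the operator is bounded below. For $m>1$ and $d\ge3$ we show that the metric is optimal, and that exponential decay can fail for fields that grow arbitrarily slowly.
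\end{abstract}

\section{Introduction}

The classical way to prove that an eigenfunction decays is to conjugate the operator by a weight \cite{CT,Ag}; see \cite{HS,RR} for higher order operators and systems. For the magnetic pseudodifferential operators of \cite{MP,IMP}, Iftimie and Purice \cite{IP} proved that the eigenfunctions of discrete eigenvalues decay rapidly, and exponentially if the symbol is analytic in a strip. They assume that the field is bounded with all its derivatives, as does recent work on this calculus \cite{Th,NPT}. Unbounded fields have been treated for particular operators, such as the relativistic Hamiltonians of \cite{MS,HIL}. We know of no such decay result for general symbols.

In this paper we determine what happens when the assumption on the field is dropped. For operators of low order nothing is lost. For higher orders the decay can slow down, and we find the optimal rate.

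Let $A\in C^\infty(\R^d;\R^d)$ be any vector potential, let $B=dA$, and put
\[
\omega^A(x,y):=\exp\Big(i\int_0^1(x-y)\cdot A\big(x-\tau(x-y)\big)\,d\tau\Big).
\]
We write $S^m$ for the smooth functions with $|\partial_X^\alpha\partial_\xi^\beta c(X,\xi)|\le C_{\alpha\beta}\la\xi\ra^{m-|\beta|}$, where $X=x$ (symbols) or $X=(x,y)$ (amplitudes). For an amplitude $c$, let $\E(c)$ be the operator with distribution kernel $\omega^AK_c$, where
\[
K_c(x,y):=(2\pi)^{-d}\int e^{i(x-y)\cdot\xi}c(x,y,\xi)\,d\xi .
\]
The magnetic quantization $\Op^A(a)$ of a symbol $a$ is $\E(c)$ with $c=a(\frac{x+y}2,\xi)$. Since $|\omega^A|=1$, these operators map $C_0^\infty$ into $L^2$, and $L^2$ into distributions, whatever the growth of $A$. We denote the $L^2$ norm by $\|\cdot\|$ and the ordinary Sobolev spaces by $\Hs^s$. The class $C^\infty_{\rm pol}$ consists of the functions all of whose derivatives grow at most polynomially.

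Our two hypotheses on the symbol are those of \cite{IP}.

\begin{hypothesis}\label{H1}
The symbol $a\in S^m$ is real. If $m>0$ it is elliptic: $|a(x,\xi)|\ge C^{-1}\la\xi\ra^m$ for $|\xi|\ge C$.
\end{hypothesis}

\begin{hypothesis}\label{H2}
For some $\delta>0$, $a(x,\cdot)$ extends analytically to $\{\xi+i\eta:\max_j|\eta_j|<\delta\}$, and the symbols $a(x,\xi+i\eta)$ form a bounded subset of $S^m$.
\end{hypothesis}

We call $a\in S^m$ \emph{almost even} if $a(x,\xi)-a(x,-\xi)\in S^{m'}$ for some $m'<m$. We measure the field by a local frequency scale, in the spirit of \cite{HM}:
\begin{equation}\label{mu}
\mu(x):=1+\max_{|\alpha|\le N}\ \max_{|y-x|\le1}|\partial^\alpha B(y)|^{1/(2+|\alpha|)}.
\end{equation}
The integer $N$ depends only on $d$ and $m$, and is fixed in the proof of Proposition \ref{comm}. For $\mu\ge1$ put
\[
w_s(\mu):=1\quad(s<0),\qquad w_0(\mu):=1+\log\mu,\qquad w_s(\mu):=\mu^s\quad(s>0).
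\]
Let $v:=w_{m-1}(\mu)$, except that $v:=1$ if $m=1$ and $a$ is almost even. Let $\rho(x)$ be the distance from $0$ to $x$ in the metric $|dx|/v(x)$.

\begin{theorem}\label{T1}
Assume Hypothesis \ref{H1}, and that $\rho(x)\to\infty$ as $|x|\to\infty$. Then $\Op^A(a)$ is essentially self-adjoint on $C_0^\infty$. Let $H$ be its closure, $\lambda\in\sigma_{\rm disc}(H)$, $u\in\Ker(H-\lambda)$ and $d_\lambda:=\min\{1,\operatorname{dist}(\lambda,\sigma_{\rm ess}(H))\}$.
\begin{enumerate}
\item $\la\rho\ra^pu\in L^2$ for every $p\in\mathbb N$.
\item Under Hypothesis \ref{H2}, $e^{\epsilon\rho}u\in L^2$ for $0<\epsilon\le c\,d_\lambda/(1+|\lambda|)$. The constant $c>0$ depends only on $a$ and $d$, and not on the field.
\item Let $A\in C^\infty_{\rm pol}$, and let either $m>0$, or $m<0$ and $\lambda\neq0$. If $f$ is one of the weights in points 1 and 2, then $|\partial^\alpha u(x)|\le C\la x\ra^{M}/f(x)$ for every $\alpha$, with $M$ independent of $f$.
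\end{enumerate}
\end{theorem}

For the fields of \cite{IP} the function $\mu$ is bounded, so $\rho$ is comparable to $|x|$ and we recover the rapid and exponential decay proved there. If $m<1$, or if $m=1$ and $a$ is almost even, then $\rho(x)=|x|$ for \emph{every} smooth field. This covers the relativistic operator $\Op^A(\la\xi\ra)$. A lower bound on the operator improves the metric.

\begin{theorem}\label{T2}
If $\Op^A(a)\ge-c_0$ on $C_0^\infty$, then Theorem \ref{T1} holds with $v:=w_{m-2}(\mu)^{1/2}$, and with $c$ depending also on $c_0$. In particular, no condition on the field is needed when $m<2$.
\end{theorem}

Our last theorem shows that the dependence on the field in Theorem \ref{T1} is real.

\begin{hypothesis}\label{H3}
The function $\nu:[0,\infty)\to[1,\infty)$ is smooth and nondecreasing, and $|\nu^{(l)}(r)|\le C_l\,\nu(r)\la r\ra^{-l}$ for all $l$. As $r\to\infty$, $\nu(r)\to\infty$ and $\nu(r)^{m-1}=o(r)$.
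\end{hypothesis}

\begin{theorem}\label{T3}
Let $d\ge3$ and $m>1$, and let $\nu$ satisfy Hypothesis \ref{H3}. There exist a potential with $|\partial^\alpha A(x)|\le C_\alpha\nu(|x|)^{1+|\alpha|}$ for all $\alpha$, and an almost even symbol satisfying Hypotheses \ref{H1} and \ref{H2}, with the following property. The number $0$ is a discrete eigenvalue of $H$, and for some $u\in\Ker H$ and $C>0$
\[
\exp\Big(C\int_0^{|x|}\nu(r)^{1-m}dr\Big)\,u\notin L^2 .
\]
\end{theorem}

In this situation $\mu(x)\le C\nu(|x|)$, so $\rho(x)\ge c\int_0^{|x|}\nu^{1-m}$. Thus $e^{\epsilon\rho}u$ is square integrable for small $\epsilon$ and not for large $\epsilon$. For example, let $0<\kappa<1/(m-1)$ and $|\partial^\alpha B|\le C_\alpha\la x\ra^{\kappa(2+|\alpha|)}$. Then eigenfunctions decay like
\[
\exp\big(-\epsilon|x|^{1-\kappa(m-1)}\big),
\]
and this exponent is optimal throughout the range of $\kappa$.

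\begin{corollary}
Let $d\ge3$, and consider almost even symbols satisfying Hypotheses \ref{H1} and \ref{H2}. Exponential decay holds for all such symbols of order $m$ and all smooth fields if and only if $m\le1$. If $m>1$, and $M(r)\ge1$ is any function tending to infinity, it fails for some symbol and some field with $|\partial^\alpha B(x)|\le C_\alpha M(|x|)$ for all $\alpha$.
\end{corollary}

\begin{proof}
For $m\le1$ use Theorem \ref{T1}. For $m>1$ take $\nu(r)=1+\sum_n\vartheta(r/r_n)$, where $\vartheta$ is smooth and nondecreasing, $\vartheta=0$ on $[0,1]$ and $\vartheta=1$ on $[2,\infty)$. If $r_n$ grows fast enough, Hypothesis \ref{H3} holds and $\nu^l\le C_lM$ for every $l$. Since $\int_0^r\nu^{1-m}=o(r)$, Theorem \ref{T3} gives the claim.
\end{proof}

\begin{remark}
We do not prove that the metric is optimal for $d=2$, nor that the logarithm is needed when $m=1$ and $a$ is not almost even. We also do not prove that Theorem \ref{T2} is optimal.
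\end{remark}

The proofs of Theorems \ref{T1} and \ref{T2} follow the conjugation scheme of \cite{CT,IP}. The magnetic calculus is replaced by an elliptic estimate at distances below $1/\mu$ and by the Schur test at larger distances. A splitting of this kind at unit scale is used in \cite{NPT}. The closest analogue of our two metrics is due to Janas, Naboko and Stolz \cite{JNS}. They found two different sharp decay rates for unbounded Jacobi matrices, one in gaps and one below the spectrum.

For Theorem \ref{T3} we use the fact that magnetic quantization does not preserve positivity. A thin tube of field then carries waves of zero energy and speed $\nu^{m-1}$. A weak resonant modulation of the field opens a gap of size one, in which these waves decay at the rate $\nu^{1-m}$. This last mechanism is familiar from the narrow gaps of periodic operators; compare \cite{Ya}.

Section \ref{S2} contains the commutator estimate and an abstract weighted estimate. Sections \ref{S3} and \ref{S4} prove Theorems \ref{T1} and \ref{T2}. Section \ref{S5} constructs the cross-section of the tube, and Section \ref{S6} proves Theorem \ref{T3}.

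\section{A commutator estimate and a weighted estimate}\label{S2}

Fix $r_0=1/40$ and an even $\chi\in C_0^\infty(\{|z|<r_0\})$, with $0\le\chi\le1$ and $\chi=1$ for $|z|\le r_0/2$. We use the ordinary pseudodifferential calculus \cite[\S18.1]{Ho}. In particular, for $c\in S^s$ with $s>-d$,
\begin{equation}\label{ker}
|K_c(x,y)|\le C_M|x-y|^{-d-s}\la x-y\ra^{-M}\qquad(x\neq y,\ M\ge0).
\end{equation}
If $s<0$ the kernel is an integrable function, and the Schur test bounds $\|\E(c)\|$ independently of $A$. For $s=0$ we need the following application of the method of rotations \cite{CZ}.

\begin{lemma}\label{rot}
If $b\in S^0$ is an amplitude and $b(x,x,\xi)$ is odd in $\xi$, then $\|\E(b)\|$ is bounded by a seminorm of $b$, independently of $A$.
\end{lemma}

\begin{proof}
Integration by parts shows that $b(x,y,\xi)-b(x,x,\xi)$ has the same kernel as an amplitude of order $-1$. So we may assume $K_b(x,y)=k(x,x-y)$, with $k$ odd in its second variable and
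\[
|\partial_x^\alpha\partial_z^\beta k(x,z)|\le C|z|^{-d-|\beta|}\la z\ra^{-M}.
\]
The distribution $k(x,\cdot)$ equals its principal value, because the difference is odd, is supported at $0$ and has a bounded Fourier transform. Hence $\E(b)=\frac12\int_{\mathbb S^{d-1}}T_e\,de$, where
\[
T_eu(x)={\rm p.v.}\int_\R k(x,re)|r|^{d-1}\omega^A(x,x-re)\,u(x-re)\,dr .
\]
On a line parallel to $e$ we have $\omega^A(x,y)=e^{i\varphi(x)-i\varphi(y)}$, with $\varphi$ a primitive of $e\cdot A$. So on each such line $T_e$ is unitarily equivalent to the operator with symbol
\[
-2i\int_0^\infty k(x,re)\,r^{d-1}\sin(r\tau)\,dr .
\]
This symbol and its $x$-derivatives are bounded: split the integral at $r=1/|\tau|$ and integrate the second part by parts. The $\tau$-derivatives are bounded by absolute convergence. The one-dimensional Calder\'on--Vaillancourt theorem completes the proof.
\end{proof}

Let $\mu_0$ be defined as in \eqref{mu}, but with $|y-x|\le1/2$. Then
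\begin{equation}\label{mu0}
\mu(x)\ge\mu_0(x_0)\quad\text{if }|x-x_0|\le1/2 .
\end{equation}

\begin{proposition}\label{comm}
Let $c\in S^m$ be an amplitude, with $c(x,x,\xi)$ elliptic if $m>0$. Let $\Omega\ge1$ satisfy $\int_{|z|>r_0/2}\Omega(z)\sup_x|K_c(x,x-z)|\,dz<\infty$. Let $F\in C^\infty(\R^{2d})$ vanish to order $j\in\{1,2\}$ on the diagonal. Suppose that $|F(x,y)|\le\eta\,\Omega(x-y)$ and that, for all $x_0$ and $\alpha$,
\begin{equation}\label{Fbd}
|\partial^\alpha F(x,y)|\le C_\alpha\,\eta/w_{m-j}(\mu_0(x_0))\qquad\text{for }x,y\in B(x_0,1/4).
\end{equation}
Then, for all $u\in L^2$ with $\E(c)u\in L^2$,
\[
\|\E(Fc)u\|\le C\eta\,(\|\E(c)u\|+\|u\|).
\]
The constant depends only on the bounds assumed for $c$, $\Omega$ and $F$, and not on $A$. If $m=j=1$ and $c(x,x,\xi)$ is almost even, the factor $w_0$ may be omitted from \eqref{Fbd}.
\end{proposition}

\begin{proof}
By the Schur test, $\E((1-\chi(x-y))c)$ and $\E((1-\chi(x-y))Fc)$ have norms at most $C$ and $C\eta$. So we may replace $c$ by $\chi(x-y)c$. Write $\|\cdot\|_{x,r}$ for the norm of $L^2(B(x,r))$. By a covering argument it suffices to prove, for every $x_0$,
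\begin{equation}\label{loc}
\|\E(Fc)u\|_{x_0,r_0}\le C\eta\,(\|\E(c)u\|_{x_0,8r_0}+\|u\|_{x_0,8r_0}).
\end{equation}
Put $\mu=\mu_0(x_0)$ and $s=m-j$. By Taylor's formula, $F=\sum_{|\gamma|=j}(x-y)^\gamma F_\gamma$. Integrating by parts in $\xi$, we get on $B(x_0,9r_0)^2$
\[
FK_c=\eta\,w_s(\mu)^{-1}K_b .
\]
Here $b$ is $\eta^{-1}w_s(\mu)\sum F_\gamma(i\partial_\xi)^\gamma c$ times a cutoff in $(x,y)$, and it lies in a bounded subset of $S^s$. If $s<0$, then \eqref{loc} follows from the Schur test. In the almost even case, $b(x,x,\xi)$ is odd modulo a symbol of negative order, and \eqref{loc} follows from Lemma \ref{rot}.

Now let $s\ge0$. Let $b_\mu$ and $c_\mu$ be the convolutions in $\xi$ whose kernels are $\chi(\mu(x-y))K_b$ and $\chi(\mu(x-y))K_c$. By \eqref{ker} and the Schur test,
\begin{equation}\label{far}
\|\E(b)-\E(b_\mu)\|\le Cw_s(\mu),\qquad\|\E(c)-\E(c_\mu)\|\le C\mu^m .
\end{equation}
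Both differences have kernels supported in $|x-y|\le r_0$.

Fix $x_1\in B(x_0,r_0)$ and use the variable $\mu(x-x_1)$. On the ball of radius $1/4$, the rescaled field $\mu^{-2}B(x_1+\cdot/\mu)$ has its derivatives of order at most $N$ bounded by $1$. After passing to the transversal gauge centred at $x_1$, which does not change local $L^2$ norms, the rescaled factor $\omega^A$ is bounded in $C^N$ there.

The function $\mu^{-m}c(x,y,\mu\xi)$ is $O(\la\xi\ra^m)$ and satisfies the estimates of $S^m$ for $|\xi|\ge1$, uniformly in $\mu$. The rescaled amplitude of $\mu^{-m}\E(c_\mu)$ is its convolution with a fixed Schwartz function of integral $1$. It is therefore bounded in $S^m$ and uniformly elliptic on the diagonal. In the same way, the rescaled amplitude of $\mu^{-s}\E(b_\mu)$ is bounded in $S^s\subset S^m$. Both rescaled kernels are supported within distance $r_0$ of the diagonal.

We absorb $\omega^A$, which equals $1$ on the diagonal, into these amplitudes. We then apply the interior elliptic estimate in $\Hs^m$ to the first operator, and $\Hs^m\to L^2$ continuity to the second. The two estimates involve only finitely many seminorms, and we choose $N$ to control these. In the original variables the result is
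\[
\|\E(b_\mu)u\|_{x_1,r_0/\mu}\le C\mu^s\big(\mu^{-m}\|\E(c_\mu)u\|_{x_1,6r_0/\mu}+\|u\|_{x_1,6r_0/\mu}\big).
\]
Square this and sum over a cover of $B(x_0,r_0)$ with bounded overlap. Then \eqref{far} and $\mu^s\le w_s(\mu)$ give \eqref{loc}.
\end{proof}

The next statement is a version of the Combes--Thomas argument.

\begin{proposition}\label{abs}
Let $H$ be self-adjoint in $L^2(\R^d)$, $\Lambda=1+|H|$, $\beta\in\{0,\frac12\}$ and $\lambda\in\sigma_{\rm disc}(H)$. Let $\phi_n$ be bounded real functions that converge pointwise to $\phi$ and are locally bounded uniformly in $n$. Suppose that $e^{\pm\phi_n}$ preserve $D(H)$, and that
\[
\|\Lambda^{-\beta}(e^{\phi_n}He^{-\phi_n}-H)g\|\le\frac{d_\lambda}{6(1+|\lambda|)}\,\|\Lambda^{1-\beta}g\|\qquad(g\in D(H)).
\]
Then $e^\phi u\in L^2$ for every $u\in\Ker(H-\lambda)$.
\end{proposition}

\begin{proof}
The spectral projection $E$ of $H$ on $[\lambda-d_\lambda/2,\lambda+d_\lambda/2]$ has finite rank. Outside this interval, $1+|s|\le3(1+|\lambda|)d_\lambda^{-1}|s-\lambda|$. The function $g_n=e^{\phi_n}u$ satisfies $(H-\lambda)g_n=-(e^{\phi_n}He^{-\phi_n}-H)g_n$. Hence
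\[
\|\Lambda^{1-\beta}(1-E)g_n\|\le\tfrac12\|\Lambda^{1-\beta}g_n\|,
\]
and so $\|g_n\|\le2\|\Lambda^{1-\beta}Eg_n\|\le C\|Eg_n\|$. If $\|g_n\|\to\infty$ along a subsequence, then $g_n/\|g_n\|\to0$ in $L^2_{\rm loc}$, hence weakly. This is impossible because $E$ is compact. So $\|g_n\|$ is bounded, and Fatou's lemma applies.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S3}

In this section and the next, $c=a(\frac{x+y}2,\xi)$. Let $v_0$ be defined like $v$, with $\mu_0$ in place of $\mu$. Let $\tilde\rho\ge0$ be the convolution of $\rho$ with a mollifier supported in $B(0,1/4)$. Then $|\tilde\rho-\rho|\le1$ and $|\nabla\tilde\rho|\le1$.

\begin{lemma}\label{wt}
Let $0<\epsilon\le1$ and $\phi=\Phi(\tilde\rho)$, where $|\Phi^{(l)}|\le C_l\epsilon$ for all $l\ge1$. Then, for all $\alpha$ and $x_0$,
\[
|\partial_{x,y}^\alpha(\phi(x)-\phi(y))|\le C_\alpha\,\epsilon/v_0(x_0)\qquad\text{for }x,y\in B(x_0,1/4).
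\]
\end{lemma}

\begin{proof}
By \eqref{mu0}, $|\nabla\rho|\le1/v\le1/v_0(x_0)$ almost everywhere on $B(x_0,1/2)$. So $|\partial^\alpha\tilde\rho|\le C_\alpha/v_0(x_0)$ on $B(x_0,1/4)$ for $\alpha\ne0$. Now use the chain rule, and the mean value theorem for $\alpha=0$.
\end{proof}

\begin{lemma}\label{expker}
Under Hypothesis \ref{H2}, $|\partial^\alpha K_c(x,y)|\le C_\alpha e^{-\delta|x-y|/2}$ for $|x-y|\ge r_0/2$.
\end{lemma}

\begin{proof}
By a shift of contour, $e^{\eta\cdot(x-y)}K_c$ is the kernel associated with $a(\frac{x+y}2,\xi+i\eta)$ when $|\eta|=\delta/2$. These kernels and their derivatives are uniformly bounded for $|x-y|\ge r_0/2$. At a given point, take $\eta$ in the direction of $x-y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
\emph{Self-adjointness.} Let $u\in L^2$ and $\E(c)u\in L^2$. By local ellipticity, $u\in\Hs^{\max(m,0)}_{\rm loc}$. So $\psi u$ lies in the domain of the closure $H$ for every $\psi\in C_0^\infty$. Take $\psi_n=\Phi(\tilde\rho/n)$, with $\Phi\in C_0^\infty(\R)$ equal to $1$ near $0$. These functions have compact support because $\rho\to\infty$.

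By Lemma \ref{wt}, Proposition \ref{comm} applies to $F=\psi_n(x)-\psi_n(y)$ with $j=1$, $\eta=C/n$ and $\Omega=\la z\ra$. Thus $[\psi_n,\E(c)]u\to0$, and $\psi_nu\to u$ in the graph norm. This proves essential self-adjointness.

\emph{Points 1 and 2.} Let $\tau$ be smooth on $[0,\infty)$, with $0\le\tau'\le1$, $\tau(s)=s$ for $s\le1$, and $\tau$ constant for $s\ge2$. Put $\tilde\rho_n=n\tau(\tilde\rho/n)$ and
\begin{equation}\label{phin}
\phi_n=p\log(1+\epsilon\tilde\rho_n)\quad\text{(point 1)},\qquad\phi_n=\epsilon\tilde\rho_n\quad\text{(point 2)}.
\end{equation}
We take $\epsilon\le1$, and in point 2 also $\epsilon\le\delta/4$. Each $\phi_n$ is constant outside a compact set, so $e^{\pm\phi_n}$ preserve $D(H)$. We have
\[
e^{\phi_n}He^{-\phi_n}-H=\E(Fc),\qquad F=e^{\phi_n(x)-\phi_n(y)}-1 .
\]
Moreover $|F|\le C\epsilon\,\Omega(x-y)$, with $\Omega=\la z\ra^{p+2}$ in point 1 and $\Omega=e^{\delta|z|/3}$ in point 2. These choices are admissible by \eqref{ker} and Lemma \ref{expker}. Lemma \ref{wt} gives \eqref{Fbd} with $j=1$ and $\eta=C\epsilon$. So
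\[
\|\E(Fc)g\|\le C\epsilon\|(1+|H|)g\|,
\]
with $C$ independent of $n$, $\epsilon$ and $A$. Proposition \ref{abs} with $\beta=0$ proves both points.

\emph{Point 3.} The symbol $a-\lambda$ is elliptic of order $\max(m,0)$. With $T=\E(\chi(x-y)(c-\lambda))$, the eigenvalue equation reads
\[
Tu=-\E\big((1-\chi(x-y))c\big)u .
\]
The kernel on the right is smooth, the derivatives of $\omega^A$ grow polynomially, and $f(x)\le C\Omega(x-y)f(y)$. By the Cauchy--Schwarz inequality and $fu\in L^2$, each derivative of $Tu$ is $O(\la x\ra^M/f(x))$.

On a ball of fixed radius around $x$, the amplitude of $T$, with $\omega^A$ included, has seminorms that are polynomially bounded in $x$. On the diagonal it equals $a-\lambda$. Composing with an operator whose symbol is $(a-\lambda)^{-1}$ for large $\xi$, we obtain for concentric balls $U'\Subset U$
\[
\|u\|_{\Hs^{l+1}(U')}\le C\la x\ra^{M_l}\big(\|Tu\|_{\Hs^{l+1}(U)}+\|u\|_{\Hs^l(U)}\big).
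\]
Induction on $l$ and the Sobolev embedding finish the proof.
\end{proof}

\section{Proof of Theorem \ref{T2}}\label{S4}

Now $v^2=w_{m-2}(\mu)$. By Lemma \ref{wt}, functions that are quadratic in $\phi(x)-\phi(y)$ satisfy \eqref{Fbd} with $j=2$.

For self-adjointness we use the argument of Wienholtz \cite{Wi}. Let $u\in L^2$ and $(\E(c)+c_0+1)u=0$. With $\psi_n$ as above and $F=(\psi_n(x)-\psi_n(y))^2$,
\[
\|\psi_nu\|^2\le\la\psi_nu,(\E(c)+c_0+1)\psi_nu\ra=-\tfrac12\la u,\E(Fc)u\ra=O(n^{-2}).
\]
Thus $u=0$, and the operator is essentially self-adjoint.

Let $\phi=\phi_n$ be as in \eqref{phin}, and let $\Lambda=1+|H|$. For $\zeta\in\{\pm1,\pm i/\epsilon\}$ write
\begin{equation}\label{second}
e^{\zeta\phi}He^{-\zeta\phi}=H+\zeta[\phi,H]+X_\zeta\quad\text{on }D(H).
\end{equation}
Then $X_\zeta=\E(Fc)$, with $F=e^{\zeta(\phi(x)-\phi(y))}-1-\zeta(\phi(x)-\phi(y))$. Proposition \ref{comm} with $j=2$ gives $\|X_\zeta\Lambda^{-1}\|\le C|\epsilon\zeta|^2$. Since $X_\zeta^*\supset X_{-\bar\zeta}$, interpolation gives
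\[
\|\Lambda^{-1/2}X_\zeta\Lambda^{-1/2}\|\le C|\epsilon\zeta|^2 .
\]
For $\zeta=\pm i/\epsilon$, the left side of \eqref{second} is unitarily equivalent to $H\ge-c_0$. Therefore $\pm i[\phi,H]\ge-C\epsilon\Lambda$ as quadratic forms, that is,
\[
\|\Lambda^{-1/2}[\phi,H]\Lambda^{-1/2}\|\le C\epsilon .
\]
Taking $\zeta=1$ in \eqref{second}, we can now apply Proposition \ref{abs} with $\beta=\frac12$. This proves points 1 and 2. The proof of point 3 is unchanged. \qed

\section{A transversal model}\label{S5}

From now on $d\ge3$, $m>1$, $x=(x',t)$ and $\xi=(\xi',k)$. We regard potentials on $\R^{d-1}$ also as potentials on $\R^d$. The homogeneous function $|\xi|^m$ is quantized by the same kernel formula as a symbol. Its inverse Fourier transform $K$ is smooth and $O(|z|^{-d-m})$ away from $0$.

\begin{lemma}\label{pos}
For every smooth $A$, $\Op^A(|\xi|^m)\ge0$ on $C_0^\infty(\R^d)$. For $A_0\in C_0^\infty(\R^{d-1};\R^{d-1})$ and $k\ne0$,
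\[
P(k):=\Op^{A_0}\big(|(\xi',k)|^m\big)\ge c|k|^m\quad\text{in }L^2(\R^{d-1}).
\]
\end{lemma}

\begin{proof}
We have $|\xi|^m=c\int_{\mathbb S^{d-1}}|e\cdot\xi|^mde$. The quantization of $|e\cdot\xi|^m$ acts along the lines parallel to $e$. On each of them it is gauge equivalent to $|D|^m$, as in Lemma \ref{rot}. This gives the first claim. For the second, use the same decomposition with $k$ fixed, pair $(e',e_d)$ with $(e',-e_d)$, and use $|s+e_dk|^m+|s-e_dk|^m\ge2|e_dk|^m$.
\end{proof}

Let $A_0,A_1\in C_0^\infty(\R^{d-1};\R^{d-1})$, let $q\in\mathcal S(\R^d)$ be real, and put $a_*=|\xi|^m+q$. For $k\ne0$ the operator
\[
L(k):=\Op^{A_0}(a_*(\cdot,k))
\]
is self-adjoint on $\Hs^m(\R^{d-1})$, and it is smooth in $k$ as a map $\Hs^m\to L^2$. Let $\check a_*(z',k)$ be the inverse Fourier transform in $\xi'$. Given $p>0$, let $W_\pm(k)$ be the operator with kernel
\begin{equation}\label{W}
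\frac i2\,\omega^{A_0}(x',y')\int_0^1\check a_*(z',k\pm\tau p)\;z'\cdot A_1(x'-\tau z')\,d\tau,\qquad z'=x'-y' .
\end{equation}
The substitution $\tau\mapsto1-\tau$ shows that $W_-(k+p)$ is the formal adjoint of $W_+(k)$.

\begin{lemma}\label{model}
There exist $A_0$, $A_1$, $q$ and $1<k_-<k_+<2$ with the following properties, where $p=k_+-k_-$ and $(k_1,k_2,k_3,k_4)=(-k_+,-k_-,k_-,k_+)$.
\begin{enumerate}
\item The function $q$ is even and vanishes unless $1\le|k|\le2$, and $a_*\ge|\xi|^m/2$.
\item $L(k)$ is invertible for $k\notin\{0,k_1,\dots,k_4\}$. The number $0$ is a discrete eigenvalue of $L(k_j)$, and $\cN_j:=\Ker L(k_j)\subset\mathcal S$.
\item Let $\Pi_j$ be the orthogonal projection on $\cN_j$. Then $V_j:=\Pi_jL'(k_j)|_{\cN_j}$ is negative definite for $j=1,3$ and positive definite for $j=2,4$.
\item For $j=1,3$, the map $M_j:=\Pi_{j+1}W_+(k_j):\cN_j\to\cN_{j+1}$ is invertible.
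\end{enumerate}
\end{lemma}

\begin{proof}
\emph{A positive symbol with a nonpositive quantization.} Let $b(\xi')=e^{-2|\xi'|^2}$. In the constant field $dx_1\wedge dx_2$, Mehler's formula shows that the quantization of $e^{-2(\xi_1^2+\xi_2^2)}$ equals $\frac13(-\frac13)^n$ on the $n$-th Landau level. So the quantization of $b$ in this field has a negative expectation in some $\psi\in C_0^\infty(\R^{d-1})$. This expectation involves the potential only on a ball containing $\operatorname{supp}\psi$. Cutting off the potential outside that ball, we obtain $A_0$ such that $Q:=\Op^{A_0}(b)$ is not nonnegative.

The kernel of $Q-b(D)$ vanishes unless the segment $[x',y']$ meets $\operatorname{supp}A_0$, so this operator is Hilbert--Schmidt. Hence the self-adjoint operator
\[
\mathcal B(k):=-P(k)^{-1/2}QP(k)^{-1/2}
\]
has essential spectrum in $(-\infty,0]$ and a largest eigenvalue $\gamma(k)>0$. It is smooth in $k>0$, by the resolvent formula for $P^{-1/2}$.

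Choose a point of $(1,2)$ at which the multiplicity of $\gamma$ is minimal. On a small interval $I\subset(1,2)$ around it, this multiplicity is constant, and $\gamma$ and its eigenprojection are smooth. We may also assume that the rest of the spectrum lies below $(1-2\eta)\gamma$, for some $\eta\in(0,\frac12)$. The spaces $\cN(k)=P(k)^{-1/2}\Ker(\mathcal B(k)-\gamma(k))$ depend continuously on $k$. Choose $k_-<k_+$ in $I$ so close that the orthogonal projections between $\cN(k_-)$ and $\cN(k_+)$ are invertible.

\emph{Points 1--3.} Choose a smooth $f:I\to[-1,\eta]$ that equals $-1$ near the ends of $I$, is positive on $(k_-,k_+)$, is negative outside $[k_-,k_+]$, and has $f'(k_\pm)\neq0$. Let $g$ be the even function equal to $(1+f)/\gamma$ on $I$ and to $0$ outside $I\cup(-I)$. Take first $q=g(k)b(\xi')\ge0$. Then $L(-k)=L(k)$, and on $I$
\[
L=P^{1/2}(1-g\mathcal B)P^{1/2}.
\]
The operator $1-g\mathcal B$ equals $-f$ on the top eigenspace of $\mathcal B$. On the orthogonal complement it is at least $1-(1+\eta)(1-2\eta)>0$. This proves point 2, with $\Ker L(k_\pm)=\cN(k_\pm)$. The inclusion in $\mathcal S$ follows from Theorem \ref{T1}, since $dA_0$ has compact support.

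Let $\varphi(k)$ be a smooth unit section of the top eigenspace, and let $\psi=P^{-1/2}\varphi$. Since $\psi=-\gamma^{-1}P^{-1}Q\psi$, it is smooth with values in $\Hs^m$. Differentiating $\la\psi,L\psi\ra=-f$ at $k_\pm$ gives $\la\psi,L'\psi\ra=-f'(k_\pm)$. Together with $L(-k)=L(k)$, this proves point 3.

\emph{Point 4.} Add to $q$ the even function $\varepsilon g_2(k)b_2(\xi')$, where $b_2=\xi_1e^{-|\xi'|^2/R^2}$. Here $g_2\neq0$ is smooth and odd, and on $k>0$ it is nonnegative with compact support in $(k_-,k_+)$. For small $\varepsilon$, points 1--3 persist, with the same $\cN_j$ and $V_j$. By \eqref{W}, $M_j=M_j^0+\varepsilon M_j^1$.

Let $A_1$ be the first basis vector times a cutoff equal to $1$ on a large ball. As this ball grows, dominated convergence and $z_1\check b_2=i(\partial_1b_2)^\vee$ give
\[
M_j^1\to-\frac12\Big(\int_0^1g_2(k_j+\tau p)\,d\tau\Big)\,\Pi_{j+1}\Op^{A_0}(\partial_1b_2)|_{\cN_j}.
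\]
The integral is not zero, and $\Op^{A_0}(\partial_1b_2)\to1$ strongly as $R\to\infty$. So we can fix $R$, and then $A_1$, such that $M_1^1$ and $M_3^1$ are invertible. Then $\det M_1$ and $\det M_3$ are nonzero polynomials in $\varepsilon$, and we choose a small $\varepsilon$ that is not a root of either.
\end{proof}

We fix these data, and put $\cN=\bigoplus_j\cN_j$ and $C_0=1+\|(1-\chi)K\|_{L^1}$. For $\zeta\in\mathbb C$ and $\Gamma>0$, define on $\cN$
\[
\cD(\zeta):=C_0+\bigoplus_{j=1,3}\begin{pmatrix}\zeta V_j&\Gamma M_j^*\\ \Gamma M_j&\zeta V_{j+1}\end{pmatrix}.
\]

\begin{lemma}\label{dirac}
For large $\Gamma$ the polynomial $\det\cD$ has no real zero, and it has a zero $\kappa_*+i\theta_*$ with $\theta_*>0$.
\end{lemma}

\begin{proof}
Consider one block with $\Gamma=1$ and $\zeta$ real. It is invertible at $\zeta=0$ by point 4. For $\zeta\ne0$, pair the image of $(f_1,f_2)$ with $(-f_1,f_2)$. The real part is $\zeta(\la f_2,V_{j+1}f_2\ra-\la f_1,V_jf_1\ra)$, so the block is invertible by point 3. Its inverse tends to $0$ as $\zeta\to\pm\infty$. By scaling, $\|(\cD(\zeta)-C_0)^{-1}\|\le C/\Gamma$ on $\R$, which proves the first claim. The second holds because $\det\cD$ is a nonconstant polynomial with real coefficients.
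\end{proof}

We fix such a $\Gamma$, and a number $\theta_1$ larger than the moduli of all the zeros. Then $\theta_1>\theta_*$, and
\begin{equation}\label{Dinv}
\|\cD(\kappa-i\theta)^{-1}\|\le C\la\kappa\ra^{-1}\qquad(\kappa\in\R,\ \theta\in\{0,\theta_1\}).
\end{equation}

\section{Proof of Theorem \ref{T3}}\label{S6}

For $R\ge1$ put
\[
\nu_R(t)=\nu\big((R^2+t^2)^{1/2}\big),\qquad\Theta(t)=\int_0^t\nu_R,\qquad\varrho(t)=\int_0^t\nu_R^{1-m}.
\]
Then $|\nu_R^{(l)}|\le C_l\nu_R\,(R^2+t^2)^{-l/2}$, and $\varrho$ maps $\R$ onto $\R$. The potential is
\[
A(x)=\nu_R(t)A_0(\nu_R(t)x')+\Gamma\,\nu_R(t)^{1-m}\cos(p\Theta(t))\,A_1(\nu_R(t)x').
\]
It satisfies $|\partial^\alpha A|\le C_\alpha\nu_R(t)^{1+|\alpha|}$, so $\mu(x)\le C\nu_R(t)$, uniformly in $R$.

Let $K_\sigma$ be the inverse Fourier transform of $\sigma^ma_*(\xi/\sigma)=|\xi|^m+\sigma^mq(\xi/\sigma)$. The symbol is
\[
a(x,\cdot)=C_0+\big(\chi K_{\nu_R(t)}\big)^\wedge .
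\]
Since $q$ vanishes near $0$, the functions $\sigma^mq(\xi/\sigma)$ and their derivatives with respect to $\log\sigma$ are bounded in $S^m$ for $\sigma\ge1$. Multiplying the kernel by $\chi$ convolves the symbol with an entire function that is of Schwartz class on strips. So $a$ is even and satisfies Hypotheses \ref{H1} and \ref{H2}, uniformly in $R$.

Put $H_\theta=e^{\theta\varrho}\Op^A(a)e^{-\theta\varrho}$. Its kernel is supported in $|x-y|\le r_0$. Thus $H_\theta=\E(c_\theta)$, where $c_\theta$ is bounded in $S^m$ and elliptic on the diagonal, uniformly in $R$. We shall show that, for large $R$, $H_\theta$ is bounded below in norm for $\theta=0$ and $\theta=\theta_1$, but not for $\theta=\theta_*$.

\medskip
We first rescale $H_\theta$ in slabs. Let $R=R_n$ and $t_n$ be sequences with $r_n:=(R_n^2+t_n^2)^{1/2}\to\infty$. Put
\[
\nu_n=\nu(r_n),\qquad h=\nu_n^{-m},\qquad\hbar=(\nu_nr_n)^{-1}.
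\]
Then $\hbar=o(h)$ by Hypothesis \ref{H3}. Let $\ell_n\to\infty$ satisfy $\ell_n\hbar/h\to0$. We use the variables $y=(y',s)=\nu_n(x',t-t_n)$, and call $\{|s|\le\ell_n/h\}$ \emph{the slab}. We mostly omit the index $n$; the symbols $O$ and $o$ refer to $n\to\infty$.

Let $\sigma(s)=\nu_R(t)/\nu_n$. Multiply $\sigma-1$ by a cutoff on the scale $\ell_n/h$ that equals $1$ for $|s|\le2\ell_n/h$ and vanishes for $|s|\ge4\ell_n/h$. After this modification, uniformly on $\R$,
\begin{equation}\label{sig}
\sigma=1+o(1),\qquad\sigma^{(l)}=O(\hbar)\quad(l\ge1).
\end{equation}
Regard $\Theta$ and $\varrho$ as functions of $s$, and redefine them for $|s|>2\ell_n/h$ so that $\Theta'=\sigma$ and $\varrho'=h\sigma^{1-m}$ everywhere. On functions supported in the slab, $hH_\theta$ becomes the operator $T^\theta$ whose kernel at $(y,y-z)$ is
\begin{equation}\label{Tker}
hC_0\,\delta(z)+\chi(z/\nu_n)\,e^{\theta(\varrho(s)-\varrho(s-z_d))}\,\omega^{\tilde A}(y,y-z)\,K_{\sigma(s-z_d/2)}(z).
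\end{equation}
Here
\[
\tilde A=\tilde A_0+h\Gamma\sigma^{1-m}\cos(p\Theta)A_1(\sigma y'),\qquad\tilde A_0=\sigma A_0(\sigma y').
\]
The formal adjoint of $T^\theta$ is $T^{-\theta}$.

For a constant $\sigma$, write $\omega_\sigma=\omega^{A_0}(\sigma y',\sigma(y'-z'))$ and $U_\sigma\psi=\psi(\sigma\,\cdot)$. Let $\cL$ be the operator with kernel $\omega_{\sigma(s)}K_{\sigma(s)}(z)$. Equivalently,
\begin{equation}\label{Lsig}
(\cL u)(s)=\big(L_\sigma(D_s)u\big)(s)\big|_{\sigma=\sigma(s)},\qquad L_\sigma(k)=\sigma^mU_\sigma L(k/\sigma)U_\sigma^{-1}.
\end{equation}
Let $Z$ have the kernel $-h^{-1}(1-\chi(z/\nu_n))\,\omega_{\sigma(s)}K(z)$. By homogeneity and the Schur test, $\|Z\|\le C_0-1$. Finally put
\[
\cW^\theta=C_0+i\theta L'(D_s)+\Gamma\sum_\pm e^{\pm ip\Theta}W_\pm(D_s).
\]

\begin{lemma}\label{expand}
As operators from $\Hs^m(\R^d)$ to $L^2(\R^d)$, $\cL$ and $\cW^\theta$ are uniformly bounded, and
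\[
T^\theta=\cL+h(\cW^\theta+Z)+o(h),\qquad\cL=L(D_s)+o(1).
\]
If $\beta\in C_0^\infty(-\frac12,\frac12)$ is real, then for $u$ in a bounded subset of $\Hs^m$
\begin{equation}\label{low}
\Re\la\beta(D_s)^2u,\cL u\ra\ge-o(h).
\end{equation}
\end{lemma}

\begin{proof}
We use the following observation. Let $F(y,z)$ be smooth, with $|F|\le C\la z\ra$ and with all derivatives bounded for $|z|\le1$. Then the kernel $FK$ defines a bounded operator $\Hs^m\to L^2$. Indeed, its part near $z=0$ is pseudodifferential of order $m$. The rest is bounded by the Schur test, since $\int_{|z|>1}|z|^{1-d-m}dz<\infty$ for $m>1$.

Suppose that a sequence of functions $F$ satisfies these bounds uniformly, and tends to $0$ with all derivatives, uniformly on every set $\{|z|\le C\}$. Then the norms tend to $0$. We call such a sequence \emph{negligible}. The same conclusions hold for the Schwartz kernels $K_\sigma-K$. In their contribution to \eqref{Tker}, we may remove $\chi(z/\nu_n)$ and replace $\sigma(s-z_d/2)$ by $\sigma(s)$, with an error $o(h)$.

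For any fixed ball $U\subset\R^{d-1}$,
\begin{equation}\label{chord}
|z'|\cdot\big|\{\tau\in[0,1]:y'-\tau z'\in U\}\big|\le\operatorname{diam}U .
\end{equation}
By \eqref{sig} and \eqref{chord}, the phases of $\omega^{\tilde A_0}(y,y-z)$ and $\omega_{\sigma(s)}$ differ by at most $C\hbar|z_d|$. The derivatives of this difference are $O(\hbar)$ for bounded $z$. So $h^{-1}(\omega^{\tilde A_0}-\omega_{\sigma(s)})$ is negligible. Similarly, $\omega_{\sigma(s)}-\omega_1$ is negligible, which gives $\cL=L(D_s)+o(1)$.

Next, $\omega^{\tilde A}=\omega^{\tilde A_0}e^{ih\Gamma\Phi}$, where $\Phi$ is bounded by \eqref{chord}. Up to a negligible function, $\Phi$ equals
\[
\Phi_0=\int_0^1\cos\big(p\Theta(s)-p\tau z_d\big)\,z'\cdot A_1(y'-\tau z')\,d\tau .
\]
Also $h^{-1}(\varrho(s)-\varrho(s-z_d))-z_d$ is negligible, and $h|z|=o(1)$ on the support of $\chi(z/\nu_n)$. Consequently
\[
h^{-1}\chi(z/\nu_n)\big(e^{\theta(\varrho(s)-\varrho(s-z_d))}\omega^{\tilde A}-\omega_{\sigma(s)}\big)-\omega_1(\theta z_d+i\Gamma\Phi_0)
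\]
is negligible. A Fourier transformation in $z_d$ and \eqref{W} show that $\omega_1(\theta z_d+i\Gamma\Phi_0)K_1$ is the kernel of $\cW^\theta-C_0$. This proves the expansion of $T^\theta$.

By \eqref{sig} and \eqref{chord}, conjugation with a translation by $r$ in $s$ changes $\cL$ by $O(\hbar|r|)$. Hence $[\beta(D_s),\cL]=O(\hbar)$. By \eqref{Lsig}, the part of $\cL$ that comes from $q$ annihilates $\beta(D_s)u$. The other part is $\Op^{\tilde A_0}(|\xi|^m)+o(h)$. Lemma \ref{pos} now gives \eqref{low}.
\end{proof}

Call a sequence of vector-valued functions $G(s)$ \emph{narrow} if it is bounded in $L^2$ and each of its derivatives tends to $0$ in $L^2$. For such a sequence, $(D_s-k)(e^{ik\Theta}G)$ tends to $0$ in $L^2$ together with all its $s$-derivatives. This has two consequences.
\begin{itemize}
\item[(i)] If $G,G_1$ are narrow and $k\ne k'$, then $\la e^{ik\Theta}G,e^{ik'\Theta}G_1\ra\to0$.
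\item[(ii)] Let $G$ be narrow, with values in a fixed finite-dimensional subspace of $\Hs^m(\R^{d-1})$. Let $Y$ be one of $L$, $L'$, $W_\pm$, and let $k\neq0$. Then $Y(D_s)(e^{ik\Theta}G)=e^{ik\Theta}Y(k)G+o(1)$ in $L^2$. Indeed, on this subspace $Y$ is polynomially bounded and continuous at $k$.
\end{itemize}
Let $\mathcal K=\{k_j,\ k_j\pm p:1\le j\le4\}$. Since $p<1<k_-$, we have $0\notin\mathcal K$, and the only pairs of points $k_j$ that differ by $p$ are $(k_1,k_2)$ and $(k_3,k_4)$.

\begin{lemma}\label{packet}
Let $g=(g_j)$ be $\cN$-valued, with both $g$ and $h^{-1}g'$ narrow. Put $Jg=\sum_je^{ik_j\Theta}U_{\sigma(s)}g_j(s)$. Then, in $L^2(\R^d)$,
\[
h^{-1}T^\theta Jg=\sum_{k\in\mathcal K}e^{ik\Theta}G_k+o(1),\qquad(\Pi_jG_{k_j})_j=\cD(h^{-1}D_s+i\theta)g .
\]
The $G_k$ are narrow, are supported in $\operatorname{supp}g$, and take values in a fixed finite-dimensional subspace of $L^2(\R^{d-1})$.
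\end{lemma}

\begin{proof}
We have $Jg=\sum_je^{ik_j\Theta}g_j+o(1)$ in $\Hs^m$. By (ii),
\begin{equation}\label{WJ}
\cW^\theta Jg=\sum_je^{ik_j\Theta}\big(C_0+i\theta L'(k_j)\big)g_j+\Gamma\sum_{j,\pm}e^{i(k_j\pm p)\Theta}W_\pm(k_j)g_j+o(1).
\end{equation}
The kernel of $Z$ is $O(\nu_n^{-d}\la z/\nu_n\ra^{-d-m})$, and $|Jg|\le C\la y'\ra^{-d}|g(s)|$. Young's inequality, used as $L^2*L^1$ in $y'$ and as $L^1*L^2$ in $s$, gives $\|ZJg\|=O(\nu_n^{-(d-1)/2})$.

It remains to compute $\cL\Psi$ for $\Psi=e^{ik_j\Theta}U_\sigma g_j$. We use Taylor's formula, \eqref{sig}, the inclusion $\cN_j\subset\mathcal S$, and $\|g^{(l)}\|=o(h)$ for $l\ge2$. They give
\begin{equation}\label{taylor}
\Psi(s-r)=e^{ik_j(\Theta(s)-\sigma(s)r)}U_{\sigma(s)}\big(g_j(s)-rg_j'(s)\big)+E_r(s),
\end{equation}
where $\|E_r\|_{\Hs^m(\R^d)}\le o(h)\la r\ra^M$ for some $M$.

Let $\beta_j\in C_0^\infty(\R\setminus\{0\})$ equal $1$ near $k_j$. Integrating \eqref{taylor} against the inverse Fourier transform of $\beta_j$ gives $\beta_j(D_s)\Psi=\Psi+o(h)$ in $\Hs^m$. Now integrate \eqref{taylor} against the inverse Fourier transform of $\beta_j(k)L_{\sigma(s)}(k)$, which decays rapidly in $r$, uniformly in $s$. By \eqref{Lsig} we get
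\[
\cL\Psi=e^{ik_j\Theta}\big(L_\sigma(\sigma k_j)U_\sigma g_j+L_\sigma'(\sigma k_j)U_\sigma D_sg_j\big)+o(h).
\]
The first term in the bracket is $\sigma^mU_\sigma L(k_j)g_j=0$. The second is
\[
\sigma^{m-1}U_\sigma L'(k_j)D_sg_j=L'(k_j)D_sg_j+o(h).
\]
Together with \eqref{WJ} and Lemma \ref{expand}, this proves the lemma.
\end{proof}

\begin{lemma}\label{slab}
If $\theta\in\{0,\theta_1\}$, there is no sequence $u_n\in\Hs^m$ with $\|u_n\|=1$ and $\|T^\theta u_n\|=o(h)$. If $\theta=\theta_*$, there is such a sequence, supported in the slab.
\end{lemma}

\begin{proof}
Let $\theta\in\{0,\theta_1\}$ and suppose that $u_n$ exists. We have $T^\theta=L(D_s)+o(1)$, and by ellipticity $\|u\|_{\Hs^m}\le C(\|L(D_s)u\|+\|u\|)$. So $u_n$ is bounded in $\Hs^m$, and $L(D_s)u_n\to0$.

By Lemmas \ref{pos} and \ref{model}, $L(k)^{-1}$ is bounded outside every neighbourhood of $\{0,k_1,\dots,k_4\}$. For $k$ near $k_j$,
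\[
\|(1-\Pi_j)\psi\|\le C\|L(k)\psi\|+C|k-k_j|\,\|\psi\|_{\Hs^m}.
\]
Hence, if $\epsilon_n\to0$ slowly enough,
\[
u_n=u^0+\sum_je^{ik_js}\tilde f_j+o(1),\qquad u^0=1_{[-\epsilon_n,\epsilon_n]}(D_s)u_n,
\]
where the $\tilde f_j$ are narrow and $\cN_j$-valued. The derivative of $e^{ik_j(s-\Theta)}\tilde f_j$ tends to $0$ in $L^2$. So we may also write
\[
u_n=u^0+\sum_je^{ik_j\Theta}f_j+o(1),
\]
where $f=(f_j)$ is $\cN$-valued, is bounded in $L^2$, and has Fourier support shrinking to $\{0\}$.

Put $g=\cD(h^{-1}D_s-i\theta)^{-1}f$. By \eqref{Dinv}, $g$ and $h^{-1}g'$ are narrow. Lemma \ref{packet} and (i) give
\[
o(1)=\la Jg,h^{-1}T^\theta u_n\ra=\la h^{-1}T^{-\theta}Jg,u_n\ra=\|f\|^2+o(1).
\]
Thus $u_n-u^0\to0$ in $L^2$. Since also $L(D_s)(u_n-u^0)\to0$, the convergence holds in $\Hs^m$.

Take $\beta$ as in Lemma \ref{expand}, equal to $1$ near $0$. That lemma gives
\[
o(1)=h^{-1}\Re\la\beta(D_s)^2u_n,T^\theta u_n\ra\ge\Re\la u^0,(\cW^\theta+Z)u^0\ra-o(1).
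\]
The term $i\theta L'(D_s)$ is antisymmetric, and the terms containing $e^{\pm ip\Theta}$ tend to $0$ by (i). So the right side is at least $C_0-\|Z\|-o(1)\ge1-o(1)$. This is a contradiction.

Now let $\theta=\theta_*$. Choose $0\ne\mathbf n\in\Ker\cD(\kappa_*+i\theta_*)$ and $0\neq\vartheta\in C_0^\infty(-1,1)$, and put
\[
g(s)=(h/\ell_n)^{1/2}\,\vartheta(hs/\ell_n)\,e^{i\kappa_*hs}\,\mathbf n .
\]
Lemma \ref{packet} applies, and $\|\Pi_jG_{k_j}\|=O(1/\ell_n)$. Set
\[
u_n=Jg-h\sum_{k\in\mathcal K}e^{ik\Theta}L(k)^{-1}G_k,
\]
where $L(k_j)^{-1}$ means the inverse on $\cN_j^\perp$, extended by $0$. By (ii) and $T^\theta=L(D_s)+o(1)$, we have $T^{\theta_*}u_n=o(h)$. By (i), $\|u_n\|\to\|\vartheta\|\,|\mathbf n|>0$. Finally, $u_n$ is supported in the slab.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
\emph{Lower bounds.} We claim that for $R$ large and $\theta\in\{0,\theta_1\}$,
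\begin{equation}\label{lower}
\|u\|\le C\|H_\theta u\|\qquad(u\in C_0^\infty).
\end{equation}
If not, then for one of the two values of $\theta$ there are $R_n\to\infty$ and $u_n\in C_0^\infty$, with $\|u_n\|=1$ and $H_\theta u_n\to0$. Put $\ell_n=(\sup_{r\ge R_n}\nu(r)^{m-1}/r)^{-1/2}$. This choice is admissible for every sequence $t_n$.

Take $\vartheta\in C_0^\infty(-1,1)$ real with $\sum_{l\in\mathbb Z}\vartheta(\cdot-l)^2=1$, and put $\vartheta_l=\vartheta(2\varrho/\ell_n-l)$. For any choice of signs, the derivatives of $\psi=\sum_l\pm\vartheta_l$ are $O(\ell_n^{-1}\nu_R^{1-m})$. Since $\mu\le C\nu_R$, Proposition \ref{comm} applies to $c_\theta$ and $F=\psi(x)-\psi(y)$, with $\eta=C/\ell_n$. Averaging over the signs, we get
\[
\sum_l\|[H_\theta,\vartheta_l]u_n\|^2\le C\ell_n^{-2}.
\]
Hence $\sum_l\|H_\theta\vartheta_lu_n\|^2\to0$, whereas $\sum_l\|\vartheta_lu_n\|^2=1$. So for some $l=l_n$ we have $\vartheta_lu_n\ne0$ and $\|H_\theta\vartheta_lu_n\|=o(\|\vartheta_lu_n\|)$. Define $t_n$ by $\varrho(t_n)=l_n\ell_n/2$. Then $\vartheta_lu_n$ is supported in the slab, which contradicts Lemma \ref{slab}. This proves \eqref{lower}.

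We now fix $R$. Then $|\partial^\alpha A|\le C_\alpha\nu(|x|)^{1+|\alpha|}$, so $\rho\to\infty$. The cutoff argument at the start of the proof of Theorem \ref{T1}, applied to $c_\theta$, extends \eqref{lower} to all $u\in L^2$ with $H_\theta u\in L^2$. In particular, the self-adjoint closure $H$ of $\Op^A(a)$ has a bounded inverse.

\emph{Slow decay.} Suppose that $e^{\theta_1\varrho}H^{-1}\phi\in L^2$ for every $\phi\in C_0^\infty$. Then \eqref{lower} gives
\[
\|e^{\theta\varrho}H^{-1}\phi\|\le C\|e^{\theta\varrho}\phi\|
\]
for $\theta=0$ and $\theta=\theta_1$. By the three lines theorem, this also holds for $\theta=\theta_*$. For $u\in C_0^\infty$ we may take $\phi=He^{-\theta_*\varrho}u\in C_0^\infty$, and we obtain $\|u\|\le C\|H_{\theta_*}u\|$. By density, this inequality extends to $u\in\Hs^m$ with bounded support in $t$. It contradicts the second part of Lemma \ref{slab}, applied with $R_n=R$ and $t_n\to\infty$. So there is $\phi\in C_0^\infty$ such that $u=H^{-1}\phi$ satisfies
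\begin{equation}\label{slow}
e^{\theta_1\varrho}u\notin L^2 .
\end{equation}

\emph{Making $u$ an eigenfunction.} Choose $\psi\in C_0^\infty$ with $\la\psi,u\ra=1$, the scalar product being linear in its second argument. The number $\la\phi,u\ra=\la Hu,u\ra$ is real. So the finite rank operator
\[
Xf=-\la\psi,f\ra\phi-\la\phi,f\ra\psi+\la\phi,u\ra\la\psi,f\ra\psi
\]
is self-adjoint, and $Xu=-\phi$. Its kernel divided by $\omega^A$ is Hermitian and lies in $C_0^\infty(\R^{2d})$. Hence $X=\Op^A(a')$, where $a'$ is real, entire in $\xi$, and of order $-\infty$ on every strip.

The symbol $a+a'$ is almost even and satisfies Hypotheses \ref{H1} and \ref{H2}. Its operator $H+X$ annihilates $u$, and $0\notin\sigma_{\rm ess}(H+X)=\sigma_{\rm ess}(H)$. Since $\varrho(t)\le\int_0^{|x|}\nu^{1-m}$, the theorem follows from \eqref{slow}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ag} S. Agmon, \emph{Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations}, Math. Notes 29, Princeton University Press, 1982.
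\bibitem{CZ} A. P. Calder\'on, A. Zygmund, On singular integrals, \emph{Amer. J. Math.} 78 (1956), 289--309.
\bibitem{CT} J.-M. Combes, L. Thomas, Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators, \emph{Comm. Math. Phys.} 34 (1973), 251--270.
\bibitem{HM} B. Helffer, A. Mohamed, Caract\'erisation du spectre essentiel de l'op\'erateur de Schr\"odinger avec un champ magn\'etique, \emph{Ann. Inst. Fourier} 38 (1988), 95--112.
\bibitem{HS} I. Herbst, E. Skibsted, Decay of eigenfunctions of elliptic PDE's, arXiv:1306.6878.
\bibitem{HIL} F. Hiroshima, T. Ichinose, J. L\H{o}rinczi, Probabilistic representation and fall-off of bound states of relativistic Schr\"odinger operators with spin 1/2, arXiv:1109.5829.
\bibitem{Ho} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators III}, Springer, 1985.
\bibitem{IMP} V. Iftimie, M. M\u{a}ntoiu, R. Purice, Magnetic pseudodifferential operators, \emph{Publ. RIMS} 43 (2007), 585--623.
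\bibitem{IP} V. Iftimie, R. Purice, Eigenfunctions decay for magnetic pseudodifferential operators, arXiv:1005.1743.
\bibitem{JNS} J. Janas, S. Naboko, G. Stolz, Decay bounds on eigenfunctions and the singular spectrum of unbounded Jacobi matrices, arXiv:0711.4035.
\bibitem{MP} M. M\u{a}ntoiu, R. Purice, The magnetic Weyl calculus, \emph{J. Math. Phys.} 45 (2004), 1394--1417.
\bibitem{MS} O. Matte, E. Stockmeyer, On the eigenfunctions of no-pair operators in classical magnetic fields, arXiv:0810.4897.
\bibitem{NPT} M. Nielsen, G. Peluso, M. H. Thorn, $L^p$-boundedness of magnetic pseudodifferential operators, arXiv:2611.32323.
\bibitem{RR} V. Rabinovich, S. Roch, Agmon's type estimates of exponential behavior of solutions of systems of elliptic partial differential equations, arXiv:0802.3963.
\bibitem{Th} M. H. Thorn, Magnetic pseudo-differential operators with H\"ormander symbols dominated by tempered weights, arXiv:2511.07184.
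\bibitem{Wi} E. Wienholtz, Halbbeschr\"ankte partielle Differentialoperatoren zweiter Ordnung vom elliptischen Typus, \emph{Math. Ann.} 135 (1958), 50--80.
\bibitem{Ya} D. R. Yafaev, Exponential decay of eigenfunctions of first order systems, arXiv:math/0701303.
\end{thebibliography}

\end{document}
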